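\documentclass[12pt]{amsart}
\usepackage{times,fullpage}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\theoremstyle{remark}
\newtheorem{ex}{Example}
\theoremstyle{definition}
\newtheorem{defn}{Definition}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\pr}{pr}

\title{On manifolds dominated by products beyond dimension three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that a closed oriented four-manifold is dominated by a product $M\times S^1$ exactly when it is rationally inessential, or has Euler characteristic zero and a fundamental group that is virtually of the form $G\times\Z$. In each higher dimension there are rationally inessential manifolds that no product dominates, although all of them are dominated by circle bundles. Simply connected manifolds are always dominated by products $M\times S^1$ up to dimension seven, and this bound is sharp. In every dimension from $27$ on, we construct a simply connected manifold that is not dominated by any product. This answers a question of Kotschick and L\"oh in the negative.
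\end{abstract}

\maketitle

\section{Introduction}

A manifold $P$ dominates a manifold $N$ of the same dimension if there is a map $P\longrightarrow N$ of non-zero degree. Unless we say otherwise, manifolds are smooth, closed, oriented and connected, both factors of a product have positive dimension, and (co)homology has rational coefficients. An $n$-manifold $N$ is rationally essential if its fundamental class has non-zero image in $H_n(B\pi_1(N))$, and rationally inessential otherwise.

Kotschick and Neofytidis~\cite{KN} proved that the three-manifolds dominated by products are the rationally inessential ones, together with those finitely covered by the product of an aspherical surface and the circle. Their criterion depends only on the fundamental group, and their proof uses the fact that a rationally inessential three-manifold is finitely covered by some $\#_k(S^2\times S^1)$. Dimension four is different in both respects.

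\begin{ex}
The boundary of a regular neighbourhood of a finite connected two-complex in $\R^5$ is rationally inessential. Thus rationally inessential four-manifolds realize all finitely presentable groups.
\end{ex}

\begin{ex}
The manifolds $T^4$ and $T^4\#\C P^2$ are rationally essential and have the same fundamental group. By the theorem below, only the first is dominated by a product with a circle factor.
\end{ex}

Nevertheless, the main theorem of~\cite{KN} extends to all four-manifolds.

\begin{thm}\label{t:four}
A four-manifold $N$ is dominated by a product $M\times S^1$ if and only if
\begin{enumerate}
\item either $\chi(N)=0$ and $\pi_1(N)$ is virtually $G\times\Z$ for some group $G$, or
\item $N$ is rationally inessential.
\end{enumerate}
\end{thm}

From dimension five on, neither condition is sufficient. For the first one see Subsection~\ref{ss:first}. The second fails even if arbitrary products are allowed, whereas the corresponding result of~\cite{KN} for circle bundles survives.

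\begin{thm}\label{t:iness}
Every rationally inessential manifold of dimension $n\geq 3$ is dominated by a non-trivial circle bundle. For every $n\geq 5$ there is a rationally inessential $n$-manifold that is not dominated by any product.
\end{thm}

The examples in Theorem~\ref{t:iness} have large fundamental groups, as do the rationally essential examples of Kotschick and L\"oh~\cite{KL} and of Neofytidis~\cite{N2}. Kotschick and L\"oh asked whether every manifold with finite fundamental group is dominated by a product. They proved this in dimension four, and Neofytidis~\cite{N1} proved it in dimensions four and five using products with a circle factor. We determine exactly how far such products suffice.

\begin{thm}\label{t:seven}
Let $n\geq 2$. All simply connected $n$-manifolds are dominated by products $M\times S^1$ if and only if $n\leq 7$.
\end{thm}

Our last theorem settles the question itself.

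\begin{thm}\label{t:KL}
For every $n\geq 27$ there is a simply connected $n$-manifold that is not dominated by any product.
\end{thm}

Several ingredients have precedents. Hillman~\cite[Lemma~4]{Hi} gave a necessary condition corresponding to (1) in Theorem~\ref{t:four}, for maps under which the circle factor has infinite order. Domination by $M\times S^1$ was related to the rotation of free loops by Ganatra and Pomerleano~\cite{GP}. Frauenfelder and Pajitnov~\cite{FP} deduced from a theorem of Goodwillie that a rationally inessential fundamental class vanishes in equivariant loop space homology, see also~\cite{Zh}. The first sentence of Theorem~\ref{t:iness} is a geometric translation of their result. The idea of making simply connected spaces rigid by playing cup products against Massey products goes back to Arkowitz and Lupton~\cite{AL}.

Section~\ref{s:loops} collects what we need about loop spaces. Sections~\ref{s:ess} and~\ref{s:iness} treat rationally essential and inessential targets, and prove Theorems~\ref{t:four} and~\ref{t:iness}. Theorem~\ref{t:seven} is proved in Section~\ref{s:seven}, and Theorem~\ref{t:KL} in Section~\ref{s:KL}, which is independent of the rest. Section~\ref{s:final} contains a corollary for aspherical manifolds and lists the cases left open.

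\section{Domination and free loop spaces}\label{s:loops}

Let $LX$ be the free loop space of $X$, let $L_0X$ be its component of contractible loops, and let $\ev\colon LX\longrightarrow X$ be the evaluation at $1\in S^1$. Rotating loops defines $\Delta\colon H_k(LX)\longrightarrow H_{k+1}(LX)$. We repeatedly use Thom's theorem~\cite{Th} that a non-zero multiple of any rational homology class is represented by a closed oriented manifold, possibly disconnected.

\begin{lem}\label{l:loop}
A manifold $N$ of dimension $n\geq 2$ is dominated by a product $M\times S^1$ if and only if $\ev_*\Delta\colon H_{n-1}(LN)\longrightarrow H_n(N)$ is non-zero.
\end{lem}
\begin{proof}
If $a$ is represented by $M\longrightarrow LN$, then $\pm\ev_*\Delta a$ is represented by the adjoint $M\times S^1\longrightarrow N$. Apply Thom's theorem and pass to a component of $M$.
\end{proof}

Let $\pi=\pi_1(N)$, and build $B\pi$ from $N$ by attaching cells of dimension at least three. Put $K_k=H_k(L_0B\pi,L_0N)$, and let $K_k^{S^1}$ be the homology of the Borel construction on this pair. There is a Gysin sequence
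\begin{equation}\label{eq:gysin}
K_k\longrightarrow K_k^{S^1}\stackrel{S}{\longrightarrow}K_{k-2}^{S^1}\stackrel{\tau}{\longrightarrow}K_{k-1}\longrightarrow K_{k-1}^{S^1}\ .
\end{equation}
Here $\tau$ takes a cycle to the circle bundle over it, and the composition of $K_k\longrightarrow K_k^{S^1}$ with $\tau$ is $\Delta$.

Goodwillie~\cite[Sections IV.2 and V]{Go} proved that a $2$-connected map induces an isomorphism on the periodic $S^1$-equivariant rational homology of free loop spaces. The relative periodic homology of $(LB\pi,LN)$ is therefore zero. It surjects onto the inverse limit of the relative equivariant homology under $S$, of which the contractible loops contribute a direct summand. Thus
\begin{equation}\label{eq:good}
\varprojlim_j K^{S^1}_{k+2j}=0\quad\text{for all } k\ .
\end{equation}
The following is a relative form of the observation in~\cite{FP}.

\begin{lem}\label{l:good}
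If $N$ is a rationally inessential $n$-manifold, then there is a class $b\in K_n^{S^1}$ whose boundary $\partial b\in H^{S^1}_{n-1}(L_0N)$ satisfies $\ev_*\tau\partial b=\pm[N]$.
\end{lem}
\begin{proof}
Choose $h\in H_{n+1}(B\pi,N)$ with boundary $[N]$, and let $\kappa\in K_{n+1}$ be its image under the inclusion of constant loops. These are fixed by the rotation, so the classes $h\times[\C P^j]$ define an element of the limit~\eqref{eq:good}. Hence $\kappa$ vanishes in $K_{n+1}^{S^1}$, and $\kappa=\tau b$ for some $b$. Now take boundaries.
\end{proof}

\section{Rationally essential targets}\label{s:ess}

For rationally essential targets, condition (1) of Theorem~\ref{t:four} is necessary in all dimensions.

\begin{prop}\label{p:nec}
If a rationally essential $n$-manifold $N$ is dominated by $P=M\times S^1$, then $\pi_1(N)$ is virtually $G\times\Z$ and $\chi(N)=0$.
\end{prop}
\begin{proof}
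Lifting to a finite covering of $N$, we arrange that the dominant map $f\colon P\longrightarrow N$ is surjective on fundamental groups. The circle factor then represents a central element $z\in\pi=\pi_1(N)$. Let $u\in H^1(N;\Z)$ be Poincar\'e dual to $f_*[M]$. We claim that $u(z)\neq 0$.

Let $c\colon N\longrightarrow B\pi$ be the classifying map, put $g=c\circ f$, and choose $a\in H^n(B\pi)$ with $\langle g^*a,[P]\rangle\neq0$. Multiplication by the powers of $z$ gives a map $S^1\times B\pi\longrightarrow B\pi$. As one checks on fundamental groups, $g$ intertwines this map with the rotation $S^1\times P\longrightarrow P$ up to homotopy. Pulling back under these two maps and integrating over $S^1$ defines operators $\iota$ of degree $-1$ on $H^*(B\pi)$ and on $H^*(P)$, with $g^*\iota=\iota g^*$. On $P$ this operator is contraction with the circle, and so is a derivation. Applying it to $f^*u\cdot g^*a\in H^{n+1}(P)=0$ gives
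$$
u(z)\,g^*a=f^*(u\cdot c^*\iota a)\ .
$$
The value of the right-hand side on $[P]$ is
$$
\pm\deg(f)\langle c^*\iota a,f_*[M]\rangle=\pm\deg(f)\langle\iota g^*a,[M]\rangle=\pm\deg(f)\langle g^*a,[P]\rangle\ .
$$
Thus $u(z)=\pm\deg(f)\neq0$, and $\ker(u)\times\langle z\rangle$ has finite index in $\pi$.

Let $\pi$ act on the field $\Q(t)$ through $\gamma\mapsto t^{u(\gamma)}$. The circle factor acts non-trivially, so $H_*(P;\Q(t))=0$ by the K\"unneth formula. By Poincar\'e duality, a map of non-zero degree is surjective on homology with these coefficients. Hence $H_*(N;\Q(t))=0$, and $\chi(N)=0$.
\end{proof}

For the converse in dimension four we use two known results.
\begin{itemize}
\item If $N$ is a four-manifold with $\chi(N)=0$, then any connected infinite cyclic covering of $N$ with finitely presentable fundamental group is a three-dimensional Poincar\'e complex~\cite{HK}.
\item The fundamental group of an orientable three-dimensional Poincar\'e complex is a free product of a virtually free group and of finitely many three-dimensional Poincar\'e duality groups~\cite{Tu,Cr}. The latter groups have one end.
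\end{itemize}
The obstruction theory below is in the spirit of Hendriks~\cite{He}.

\begin{prop}\label{p:suff}
Let $N$ be a rationally essential four-manifold such that $\chi(N)=0$ and $\pi_1(N)$ is virtually $G\times\Z$. Then $N$ is dominated by a product $M\times S^1$.
\end{prop}
\begin{proof}
We may pass to finite coverings, so let $\pi_1(N)=G\times\Z$. The group $G$ is finitely presentable. It is not virtually free, because $H_4(G\times\Z)\neq 0$. The covering $F$ of $N$ with fundamental group $G$ is a three-dimensional Poincar\'e complex, orientable by the Wang sequence. Moreover, $N$ is homotopy equivalent to the mapping torus of a based map $\varphi\colon F\longrightarrow F$ inducing the identity on $G$. By the Kurosh subgroup theorem, after a further finite covering $G$ is the free product of a free group and a positive number of one-ended groups.

The Mayer--Vietoris sequence of this decomposition shows that $\pi_2(F)\cong H^1(G;\Z G)$ is a free $\Z G$-module. This has two consequences. First,
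$$
H^2(F;\pi_2(F))\cong H_1(F;\pi_2(F))=0\ ,
$$
so after a homotopy $\varphi$ is the identity on the two-skeleton of $F$. Second, the universal covering of $F$, which by duality has no homology above degree two, is homotopy equivalent to a wedge of two-spheres. Therefore twice any element of $\pi_3(F)$ is a sum of Whitehead products.

For a based map $j$ from a three-manifold to $F$ and for $d\in\pi_3(F)$, let $j+d$ be obtained by pinching off a three-sphere at the base point and mapping it by $d$. Choose $j\colon M_0\longrightarrow F$ of non-zero degree, and cellular for a cell structure on $M_0$ with one three-cell. Since $\varphi j$ and $j$ agree on the two-skeleton, there is a based homotopy $\varphi j\simeq j+d$ for some $d$. Write
$$
-2d=[a_1,b_1]+\cdots+[a_m,b_m]\ ,\qquad a_i,b_i\in\pi_2(F)\ .
$$
Let $j_i\colon S^1\times S^2\longrightarrow F$ be the projection to $S^2$ followed by a cellular representative of $a_i$. It has degree zero, and $\varphi j_i=j_i$.

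There is also a based homotopy $j_i\simeq j_i+[a_i,b_i]$. Indeed, collapsing the one-skeleton of $S^1\times[0,1]$ gives a map $S^1\times[0,1]\times S^2\longrightarrow S^2\times S^2$ that takes the three-skeleton to $S^2\vee S^2$ and has degree $\pm1$ on the four-cell. Composing with $(\pm b_i)\vee a_i$, we get a map on the three-skeleton that equals $j_i$ at both ends. The obstruction to extending it over the four-cell is $\pm[a_i,b_i]$, and both signs occur.

The connected sum $J=j\#j\#j_1\#\cdots\#j_m\colon M\longrightarrow F$ thus has non-zero degree, and
$$
\varphi J\simeq J+2d+\sum_i[a_i,b_i]\simeq J\ .
$$
Such a homotopy defines a map from $M\times S^1$ to the mapping torus of $\varphi$. Its degree is non-zero by naturality of the Wang sequence.
\end{proof}

\section{Rationally inessential targets}\label{s:iness}

The next statement finishes the proof of Theorem~\ref{t:four} and gives the first half of Theorem~\ref{t:iness}.

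\begin{prop}\label{p:iness}
A rationally inessential manifold $N$ of dimension $n\geq3$ is dominated by a non-trivial circle bundle. If $n\leq4$, it is also dominated by a product $M\times S^1$.
\end{prop}
\begin{proof}
Take $b$ as in Lemma~\ref{l:good}, and represent a non-zero multiple of $\partial b$ by a map from an $(n-1)$-manifold $F$ to the Borel construction of $L_0N$. As this space is connected, we can take $F$ connected. The total space of the induced circle bundle maps to $L_0N$, and from there to $N$ with non-zero degree. To make the Euler class non-zero, form the connected sum of $F$ with $S^2\times T^{n-3}$, mapped to $\{\text{constant loop}\}\times BS^1$ by a large multiple of the generator of $H^2(S^2;\Z)$. This does not change the degree.

Now let $n\leq4$. We show that $Sb=0$. Then $b$ comes from a class $b'\in K_n$, we have $\ev_*\Delta\partial b'=\pm[N]$, and Lemma~\ref{l:loop} applies.

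Since $L_0B\pi\simeq B\pi$, the pair $(L_0B\pi,L_0N)$ is $1$-connected. Hence $K^{S^1}_k=0$ for $k\leq1$, which settles the case $n=3$, and $K_2^{S^1}=K_2$. For $n=4$ it suffices, by~\eqref{eq:gysin}, to prove that $\Delta$ is injective on $K_2$. We have
$$
\pi_2(L_0B\pi,L_0N)=\ker(\pi_1(L_0N)\longrightarrow\pi)=\pi_2(N)=\pi_3(B\pi,N)\ .
$$
Here a map $(D^3,S^2)\longrightarrow(B\pi,N)$ corresponds to the adjoint of its composition with the degree one collapse $D^2\times S^1\longrightarrow D^2\wedge S^1=D^3$. By the relative Hurewicz theorem we obtain a surjection $\pi_3(B\pi,N)\otimes\Q\longrightarrow K_2$. It is invariant under free homotopies, so by the same theorem it descends to a surjection $H_3(B\pi,N)\longrightarrow K_2$. The composition of the latter with $\ev_*\Delta$ is the identity up to sign. Therefore $\Delta$ is injective on $K_2$.
\end{proof}

For the second half of Theorem~\ref{t:iness} we use a generalized Hopf invariant.

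\begin{prop}\label{p:tori}
Let $n\geq5$, and let $W_1$ and $W_2$ be the complements of open balls in $T^3$ and $T^{n-2}$. Then $N=\partial(W_1\times W_2)$ is rationally inessential, and is not dominated by any product.
\end{prop}
\begin{proof}
Collapsing the boundaries of the $W_i$ defines a map $c\colon N\longrightarrow Y=T^3\vee T^{n-2}$. By van Kampen's theorem it identifies $\pi_1(N)$ with $\Z^3*\Z^{n-2}$. As $Y$ is aspherical of dimension $n-2$, the manifold $N$ is rationally inessential.

Let $\kappa_1$ and $\kappa_2$ be top-degree forms of integral one on the two tori, supported away from the wedge point. We take all maps and homotopies to $Y$ to be smooth over a neighbourhood of these supports. If $g\colon Z\longrightarrow Y$ is a map from a manifold for which both $g^*\kappa_i$ are exact, put
$$
H(g)=[\eta\wedge g^*\kappa_2]\in H^n(Z;\R)\ ,\qquad\text{where } d\eta=g^*\kappa_1\ .
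$$
The form is closed because the supports are disjoint. Its class is independent of $\eta$ because $g^*\kappa_2$ is exact. So $H$ is natural in $Z$, and considering $Z\times[0,1]$ shows that it is homotopy invariant. On $W_i$ we have $\kappa_i=d\eta_i$. Thus $H(c)$ is defined, and by Stokes' theorem
$$
\langle H(c),[N]\rangle=\int_N\eta_1\wedge\kappa_2=\int_{W_1\times W_2}\kappa_1\wedge\kappa_2=1\ .
$$

Suppose that $f\colon M_1\times M_2\longrightarrow N$ has non-zero degree. The images of $\pi_1(M_1)$ and $\pi_1(M_2)$ commute and generate a subgroup of finite index. In $\Z^3*\Z^{n-2}$ non-trivial elements have abelian centralizers, but the group is not virtually abelian. So one of the images, say the second, is trivial. Then $c\circ f\simeq h\circ\pr_1$, where $h$ is the restriction of $c\circ f$ to $M_1$. Since $\dim M_1<n$, we get $f^*H(c)=\pr_1^*H(h)=0$, a contradiction.
\end{proof}

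\section{Simply connected targets and circle factors}\label{s:seven}

From now on we use rational homotopy theory, for which we refer to~\cite{FHT}. We deduce Theorem~\ref{t:seven} from a criterion valid in every dimension. The duality in its proof was used, in other degrees, by F\'elix and Thomas~\cite{FT}.

\begin{prop}\label{p:crit}
Let $N$ be a simply connected $n$-manifold with Sullivan model $(\Lambda V,\delta)$, where $V=V^{\geq2}$ has finite type. Then $N$ is dominated by a product $M\times S^1$ if and only if some degree zero derivation $\theta$ of $\Lambda V$ commutes with $\delta$ and is non-zero on $H^n(N)$.
\end{prop}
\begin{proof}
By~\cite{VB}, the space $LN$ has the model $\Lambda V\otimes\Lambda sV$, where $s$ is a derivation of degree $-1$ with $s^2=0$ and $\delta s=-s\delta$. The dual of $\ev_*\Delta$ is induced by $s$. The subcomplex $\Omega=\Lambda V\otimes sV$ is a direct summand containing $s(\Lambda V)$. Let the cocycle $\omega$ generate $H^n(N)$. By Lemma~\ref{l:loop}, $N$ is dominated by some $M\times S^1$ if and only if $s\omega$ is not exact in $\Omega$, that is, if and only if some cocycle of $\Hom_\Q(\Omega,\Q)$ is non-zero on $s\omega$.

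Represent $[N]$ by a functional $\int$ on $\Lambda V$ vanishing on coboundaries. By Poincar\'e duality, the pairing $\int ab$ defines a quasi-isomorphism of $\Lambda V$-modules $\Lambda V\longrightarrow\Hom_\Q(\Lambda V,\Q)$ of degree $-n$. As $\Omega$ is a semifree module, the map
$$
\Hom_{\Lambda V}(\Omega,\Lambda V)\longrightarrow\Hom_\Q(\Omega,\Q)\ ,\qquad\psi\longmapsto{\textstyle\int}\circ\,\psi\ ,
$$
is a quasi-isomorphism too. Finally, $\psi\mapsto\theta=\psi\circ s$ identifies the cocycles of degree one on the left with the degree zero derivations commuting with $\delta$, and $\int\psi(s\omega)=\int\theta\omega$.
\end{proof}

\begin{prop}\label{p:low}
A simply connected manifold $N$ of dimension $2\leq n\leq7$ is dominated by a product $M\times S^1$.
\end{prop}
\begin{proof}
The minimal Lie model $L$ of $N$ is free on the reduced homology, with $H_k(N)$ placed in degree $k-1$. It is enough to give the generators positive weights that are preserved by the differential. For then the Sullivan model $C^*(L)$ inherits the weights, and multiplication by the weight is a derivation as in Proposition~\ref{p:crit}.

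If $n\leq6$, then $N$ is formal~\cite{NM}. So the differential can be taken quadratic, and we give $H_k$ the weight $k$. If $n=7$, we use Stasheff's theorem~\cite{St}, see also~\cite{Au}, that for a simply connected Poincar\'e complex the generators can be chosen so that the top one has quadratic differential. Writing $e_k$ for generators from $H_k$, we have $\partial e_2=\partial e_3=0$, and the only possible terms in the other differentials are
$$
\partial e_4\colon\ [e_2,e_2]\ ,\qquad\partial e_5\colon\ [e_2,e_3],\ [e_2,[e_2,e_2]]\ ,\qquad\partial e_7\colon\ [e_2,e_5],\ [e_3,e_4]\ .
$$
The weights $1,2,2,3,4$ for $e_2,e_3,e_4,e_5,e_7$ are therefore preserved.
\end{proof}

The following proposition completes the proof of Theorem~\ref{t:seven}.

\begin{prop}\label{p:eight}
For every $n\geq8$ there is a simply connected $n$-manifold that is not dominated by any product $M\times S^1$.
\end{prop}
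\begin{proof}
Let $\Lambda U$ have closed generators $x_0,\ldots,x_3$ of degree two, closed generators $y_j$ of degree three, and generators $w_1,w_2,w_3$ of degree three with
$$
\delta w_1=x_2x_3\ ,\qquad\delta w_2=x_1x_3\ ,\qquad\delta w_3=x_1x_2\ .
$$
Here $j=1,2$ if $n$ is even, and $j=0,\ldots,3$ if $n$ is odd. The cocycles $m_k=x_kw_k-x_3w_3$, for $k=1,2$, are independent in cohomology, since all elements of degree four are closed. The cohomology is graded by the number of factors $w_i$. By the K\"unneth formula there is thus a functional $\lambda$ on $H^n(\Lambda U)$ that takes the following values and vanishes on all other monomials in the $x_i$ and $y_j$:
\begin{align*}
n=2r\colon\quad&\lambda(x_i^r)=1\ ,&&\lambda(x_0^{r-3}y_1y_2)=1\ ,&&\lambda(x_0^{r-4}m_ky_j)=\delta_{kj}\ ,\\
n=2r+3\colon\quad&\lambda(x_i^ry_i)=1\ ,&&\lambda(x_0^{r-3}y_iy_jy_k)=1\ \ (i<j<k)\ ,&&\lambda(x_0^{r-1}m_1)=1\ .
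\end{align*}

Let $X$ be a simply connected complex of finite type with model $\Lambda U$. Framed bordism agrees rationally with homology, so a non-zero multiple of $\lambda$ is represented by a stably framed manifold $N\longrightarrow X$. As $n\geq8$, surgery below the middle dimension makes this map $4$-connected~\cite[Theorem~1.2]{Wa}. Then $N$ is simply connected, and $\Lambda U$ is the subalgebra of its minimal model generated in degrees at most three.

Let $\theta$ be a degree zero derivation of this minimal model commuting with $\delta$, and let it act on $H^n(N)$ by the scalar $c$. It preserves $\Lambda U$, and $\lambda\theta=c\lambda$ on cocycles. We must show that $c=0$. Write $\theta x_i=\sum a_{ij}x_j$ and $\theta y_i=\sum b_{ij}y_j$. Note that if $(a_{ij})$ is a scalar matrix $a$, then $\theta w_i-2aw_i$ is closed, and so is a combination of the $y_j$. In this case $\theta m_k=3am_k$ up to terms $x_iy_j$ with $i\geq1$. These terms contribute nothing to the evaluations below.

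Let $n=2r$. Evaluating $\lambda\theta=c\lambda$ on the $x_ix_j^{r-1}$ shows that $(a_{ij})$ is a scalar $a$, and that $c=ra$. Evaluating on $x_0^{r-3}y_1y_2$ gives $b_{11}+b_{22}=3a$. Evaluating on $x_0^{r-4}m_ky_k$ gives $b_{kk}=a$. Hence $a=0$ and $c=0$.

Let $n=2r+3$. Evaluating on $x_ix_j^{r-1}y_j$ and $x_i^ry_j$ shows that both matrices are diagonal, and that $ra_{ii}+b_{ii}=c$. The four cocycles $x_0^{r-3}y_iy_jy_k$ show that all the $b_{ii}$ have the same value $b$. So all the $a_{ii}$ have the same value $a$, and $(r-3)a+3b=c$, that is, $2b=3a$. Finally $x_0^{r-1}m_1$ gives $(r+2)a=c$, that is, $b=2a$. Again $c=0$.
\end{proof}

\section{Simply connected targets and arbitrary products}\label{s:KL}

The cohomology of $M_1\times M_2$ carries the derivation $D$ that multiplies $H^i(M_1)\otimes H^j(M_2)$ by $i$. To prove Theorem~\ref{t:KL} we compute $D$ on a Massey product in two ways: from its definition, and from polynomial relations tying it to a class $x$ of degree two. The outcome will conflict with the fact that the only possible eigenvalues of $D$ in degree two are $0$, $1$ and $2$.

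Let $u$ and $v$ be classes of degree three with $uv=0$ in the cohomology of a commutative differential graded algebra. Choose representatives $\tilde u,\tilde v$ and an element $w$ with $\delta w=\tilde u\tilde v$. Then $\tilde uw$ and $\tilde vw$ are closed, and we put
$$
\gamma(u,v)=[\tilde u\tilde vw]\in H^{11}\ .
$$
Adding a cocycle $c$ to $w$ changes $\tilde u\tilde vw$ by $\delta(wc)$. Replacing $(\tilde u,w)$ by $(\tilde u+\delta a,w+a\tilde v)$ changes it by $\delta(a\tilde vw)$, and similarly for $\tilde v$. Thus $\gamma(u,v)$ is well defined and natural, and in particular is defined for spaces. It is a special case of the Bianchi--Massey tensor of Crowley and Nordstr\"om~\cite{CN}.

\begin{lem}\label{l:massey}
Let $u,v\in H^3(M_1\times M_2)$ satisfy $uv=0$. Then there are classes $\alpha_i,\beta_i$ of degree eight, for $i=1,2$, with $u\beta_i=-v\alpha_i=:\gamma_i$, such that $\gamma(u,v)=\gamma_1+\gamma_2$ and
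$$
D\gamma_1+\gamma_1=2(Du\cdot\beta_1-Dv\cdot\alpha_1)\ ,\qquad D\gamma_2=2(Du\cdot\beta_2-Dv\cdot\alpha_2)\ .
$$
\end{lem}
\begin{proof}
Let $C_i$ be a commutative model of $M_i$, with cocycles $Z_i$ and cohomology $H_i$. Choose $\tilde u,\tilde v\in Z_1\otimes Z_2$. The product $\tilde u\tilde v$ lies in the kernel of $Z_1\otimes Z_2\longrightarrow H_1\otimes H_2$, so
$$
\tilde u\tilde v=\delta w_1+\delta w_2\qquad\text{with } w_1\in C_1\otimes Z_2\ ,\ w_2\in Z_1\otimes C_2\ .
$$
The projection from $C_1\otimes Z_2$ to $A_1=C_1\otimes H_2$ is a morphism of differential algebras that kills $\delta w_2$. Keeping the same letters for the images, we have $\delta w_1=\tilde u\tilde v$ in $A_1$. Likewise $\delta w_2=\tilde u\tilde v$ in $A_2=H_1\otimes C_2$. Both $A_i$ have the cohomology algebra $H_1\otimes H_2$, and we set
$$
\alpha_i=[\tilde uw_i]\ ,\qquad\beta_i=[\tilde vw_i]\ ,\qquad\gamma_i=[\tilde u\tilde vw_i]\ ,
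$$
computed in $A_i$. Extend $Z_i\longrightarrow H_i$ to graded linear maps $p_i\colon C_i\longrightarrow H_i$. Then $p_1\otimes p_2$ takes each cocycle to its class, and takes $\tilde u\tilde vw_i$ to $\gamma_i$. Hence $\gamma(u,v)=\gamma_1+\gamma_2$.

Multiplication by the degree in the first factor is a derivation $D$ of $A_i$. It satisfies $\delta D=D\delta-\epsilon_i\delta$, where $\epsilon_1=1$ and $\epsilon_2=0$. Therefore
$$
\delta(w_i\,Dw_i)=\tilde u\tilde v\,Dw_i-D(\tilde u\tilde v)w_i+\epsilon_i\tilde u\tilde vw_i\ .
$$
So $D(\tilde u\tilde vw_i)+\epsilon_i\tilde u\tilde vw_i$ is cohomologous to $2D(\tilde u\tilde v)w_i=2(D\tilde u\cdot\tilde vw_i-D\tilde v\cdot\tilde uw_i)$.
\end{proof}

The polynomial relations we need give an odd analogue of the non-constant functions with vanishing differential that arise from Reiffen's counterexample to the Poincar\'e lemma~\cite{Re}.

\begin{defn}
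Let $B$ be a graded commutative $\Q$-algebra and $x\in B^2$. An element $\rho\in B^9$ is \emph{tied to} $x$ if there are $\xi_i\in B^2$ and $\eta_i\in B^3$, indexed by $i\in\Z/3$, such that $\rho=\eta_1\eta_2\eta_3$ and
\begin{equation}\label{eq:rel}
\eta_{i+1}\eta_{i+2}=\xi_i^3=x\,\xi_{i+1}\xi_{i+2}\ ,\qquad\eta_i\xi_i^2=x\,\eta_{i+1}\xi_{i+2}=x\,\eta_{i+2}\xi_{i+1}\ .
\end{equation}
\end{defn}

This property is preserved by homomorphisms of graded algebras.

\begin{lem}\label{l:tied}
If $\rho$ is tied to $x$, then $2x\,D\rho=9\rho\,Dx$ for every degree zero derivation $D$ of $B$.
\end{lem}
\begin{proof}
Let $p_i$ and $q_i$ be the two common values in~\eqref{eq:rel}, and put $T=\sum p_iD\eta_i$ and $T'=\sum q_iD\xi_i$. Differentiating $\rho=\eta_1\eta_2\eta_3$ and $3\rho=\sum\eta_i\xi_i^3=x\sum\eta_i\xi_{i+1}\xi_{i+2}$ gives
$$
D\rho=T\ ,\qquad 3D\rho=T+3T'=T+2T'+Dx\sum\eta_i\xi_{i+1}\xi_{i+2}\ .
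$$
Thus $2D\rho=3T'$ and $xT'=3\rho\,Dx$.
\end{proof}

Next we show that these relations can be imposed without killing the Massey product.

\begin{prop}\label{p:space}
There is a simply connected complex $X$ with classes $x\in H^2(X)$ and $u,v,z\in H^3(X)$ such that $uv=0$ and, with $\gamma=\gamma(u,v)$,
\begin{enumerate}
\item $x^3u$, $x^3v$ and $x^3z$ are tied to $x$, and $\gamma$ is $x$ times a class tied to $x$,
\item $x^s\gamma z\neq0$ for all $s\geq0$.
\end{enumerate}
\end{prop}
\begin{proof}
We first work with $\Z/2$-graded algebras and with $x=1$. Let $F=\Q[\xi_1,\xi_2,\xi_3]\otimes\Lambda(\eta_1,\eta_2,\eta_3)$, and let $\varepsilon\colon F\longrightarrow\Q$ be the constant term. Let $\ell$ be the functional that equals one on the seven monomials
$$
\rho=\eta_1\eta_2\eta_3\ ,\qquad\eta_i\xi_i^3\ ,\qquad\eta_i\xi_{i+1}\xi_{i+2}\ ,
$$
and vanishes on the rest of the monomial basis. Let $R$ be the quotient of $F$ by the graded ideal $\{a\mid\ell(aF)=0\}$. It is finite-dimensional.

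Put $x=1$ in~\eqref{eq:rel}. Each monomial there divides exactly one of the seven. The cofactor is $\eta_i$ for the first three monomials, and $\xi_i$ for the last three. Hence~\eqref{eq:rel} holds in $R$. Also $\ell(a\rho)=\varepsilon(a)$ for all $a$. So $\varepsilon$ descends to $R$, as does $\ell$, and $a\rho=\varepsilon(a)\rho$ in $R$.

Take four copies $R_1,\ldots,R_4$ of $R$ with zero differential, and let $\rho_j\in R_j$ correspond to $\rho$. Let $R'=R_1\otimes R_2\otimes\Lambda(w)$, with $w$ odd and $\delta w=\rho_1\rho_2$, and write $\varepsilon$ for its augmentation too. The cocycle $\rho'=\rho_1\rho_2w$ satisfies $a\rho'=\varepsilon(a)\rho'$ for $a\in R'$. Define $\ell'(a\otimes b\otimes w)=\ell(a)\ell(b)$ and $\ell'(a\otimes b\otimes1)=0$. Then $\ell'(\rho')=1$ and $\ell'\delta=\varepsilon\delta=0$. On $R'\otimes R_3$ consider the functional
$$
L(a\otimes b)=\ell'(a)\varepsilon(b)+\varepsilon(a)\ell(b)\ .
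$$
It vanishes on coboundaries. It also vanishes on the differential ideal generated by $\rho'-\rho_3$, because it takes both $(a\otimes b)\rho'$ and $(a\otimes b)\rho_3$ to $\varepsilon(a)\varepsilon(b)$. Since $L(\rho_3)=1$, the K\"unneth formula shows that $\rho_3\rho_4$ is non-zero in the cohomology of
$$
E=\bigl((R'\otimes R_3)/(\rho'-\rho_3)\bigr)\otimes R_4\ .
$$

Now define a $\Z$-graded algebra $A$ by $A^0=\Q$, $A^1=0$ and $A^k=E^{k\bmod2}\,t^k$ for $k\geq2$. The central symbol $t$ only records the degree, and $\delta(et^k)=(\delta e)t^{k+1}$. This is a simply connected commutative differential graded algebra of finite type, so it is a model of a simply connected complex $X$. Put
$$
x=[t^2]\ ,\qquad u=[\rho_1t^3]\ ,\qquad v=[\rho_2t^3]\ ,\qquad z=[\rho_4t^3]\ .
$$
As $\delta(wt^5)=\rho_1\rho_2t^6$, we have $uv=0$ and $\gamma=[\rho't^{11}]=x[\rho_3t^9]$. The classes $[\xi_it^2]$ and $[\eta_it^3]$ from the $j$th copy of $R$ tie $[\rho_jt^9]$ to $x$, which proves (1). Finally $x^s\gamma z=[\rho_3\rho_4t^{2s+14}]\neq0$.
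\end{proof}

\begin{prop}\label{p:vanish}
Let $X$ be as in Proposition~\ref{p:space}, let $s\geq7$, and let $\omega\in H^n(X)$ be $x^s\gamma$ or $x^s\gamma z$. Then $\omega$ pulls back to zero under every map from an $n$-dimensional product $M_1\times M_2$ to $X$.
\end{prop}
\begin{proof}
We use the same letters for the pullbacks to $B=H^*(M_1\times M_2)$. Put $y=Dx\in B^2$, and define a derivation of degree two on $B$ by
\begin{equation}\label{eq:nabla}
\nabla a=2x\,Da-k\,ya\qquad\text{for } a\in B^k\ .
\end{equation}
Then $\nabla x=0$, and by Lemma~\ref{l:tied} every class tied to $x$ is killed by $\nabla$. Thus
$$
\nabla\gamma=0\ ,\qquad x^3\nabla u=x^3\nabla v=x^3\nabla z=0\ .
$$

We first compute modulo the annihilator of $x^3$, which is a $\nabla$-invariant ideal. There $2x\,Du\equiv3yu$ and $2x\,Dv\equiv3yv$. Multiplying the formulas of Lemma~\ref{l:massey} by $2x$ gives $2x\,D\gamma_1+2x\gamma_1\equiv12y\gamma_1$ and $2x\,D\gamma_2\equiv12y\gamma_2$. As the $\gamma_i$ have degree $11$, this says
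$$
\nabla\gamma_1\equiv(y-2x)\gamma_1\ ,\qquad\nabla\gamma_2\equiv y\gamma_2\ .
$$
Adding these and using $\nabla\gamma=0$, we find $y\gamma\equiv2x\gamma_1$. Applying $\nabla$ once more yields
$$
(\nabla y)\gamma\equiv2x(y-2x)\gamma_1\equiv e\gamma\ ,\qquad\text{where } e=y(y-2x)\ .
$$

From here on congruences are modulo the annihilator of $x^3\gamma$. This ideal is again $\nabla$-invariant, and we have just shown that $\nabla y\equiv e$. By~\eqref{eq:nabla},
$$
2x\,Dy\equiv3y^2-2xy\ .
$$
On $B^4$ the operator $2xD$ equals $\nabla+4y$, and so preserves congruences. Applying it gives
$$
4x^2D^2y+4xy\,Dy\equiv(6y-2x)e+4y(3y^2-2xy)\ ,
$$
that is, $4x^2D^2y\equiv12y^3-18xy^2+4x^2y$. Since $x$ has degree two, $D(D-1)(D-2)x=0$. Therefore
$$
0=4x^2(D^2y-3Dy+2y)\equiv12y^3-36xy^2+24x^2y=12(y-x)e\ .
$$
It follows that $\nabla e\equiv2(y-x)e\equiv0$, and then that $e^2\equiv\nabla((y-x)e)\equiv0$. As $x^2=(y-x)^2-e$, we obtain $x^2e\equiv0$. In other words, the following equalities hold in $B$:
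\begin{equation}\label{eq:key}
x^5\gamma\,\nabla y=x^5\gamma\,e=0\ .
\end{equation}

Write $\omega=x^2\omega'$, where $\omega'$ is $x^{s-2}\gamma$ or $x^{s-2}\gamma z$. Then $\nabla\omega'=0$, and~\eqref{eq:key} gives $\nabla(y\omega')=0$ and $y^2\omega'=2xy\omega'$. By~\eqref{eq:nabla} we have $2x\,D\omega'=(n-4)y\omega'$ and $2x\,D(y\omega')=(n-2)y^2\omega'$. Hence
$$
D\omega=\frac n2\,xy\omega'\ ,\qquad D^2\omega=\frac{n^2}{4}\,y^2\omega'=\frac{n^2}{2}\,xy\omega'=n\,D\omega\ .
$$
But $D$ acts on $B^n$ as multiplication by $n_1=\dim M_1$. So $n_1(n-n_1)\omega=0$, and $\omega=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:KL}]
Every $n\geq27$ has the form $2s+11$ or $2s+14$ with $s\geq7$. The corresponding class $\omega\in H^n(X)$ is non-zero by Proposition~\ref{p:space}. By Thom's theorem there are an $n$-manifold $N$ and a map $g\colon N\longrightarrow X$ with $g^*\omega\neq0$. As $X$ is simply connected, surgeries on circles make $N$ simply connected without changing $g_*[N]$. For every map $f\colon M_1\times M_2\longrightarrow N$ from an $n$-dimensional product, Proposition~\ref{p:vanish} gives $f^*g^*\omega=0$. Thus $\deg(f)=0$.
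\end{proof}

\section{Final remarks}\label{s:final}

\subsection{}\label{ss:first}
For aspherical targets, Proposition~\ref{p:nec} has a converse in all dimensions.

\begin{cor}
An aspherical manifold of dimension $n\geq2$ is dominated by a product $M\times S^1$ if and only if its fundamental group is virtually $G\times\Z$.
\end{cor}
\begin{proof}
Necessity is Proposition~\ref{p:nec}. If a finite covering is homotopy equivalent to $BG\times S^1$, then $H_n(BG)=0$, since $H_{n+1}(BG\times S^1)=0$. So its fundamental class is $a\times[S^1]$, and we apply Thom's theorem to $a$.
\end{proof}

Without asphericity the converse fails for every $n\geq5$. The rationally essential manifold $T^n\#(S^2\times S^{n-2})\#(S^3\times S^{n-3})$ has fundamental group $\Z^n$ and Euler characteristic zero. Each of its finite coverings has a summand $S^2\times S^{n-2}$, and so has non-zero second homology with coefficients in any local system of rank one. By the proof of Proposition~\ref{p:nec}, no product $M\times S^1$ dominates it.

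\subsection{}
The dimension bounds in Theorems~\ref{t:iness} and~\ref{t:seven} are optimal, but we do not claim this for Theorem~\ref{t:KL}. Its proof also covers $n=25$. Thus the least dimension $n\geq 2$ of a simply connected manifold not dominated by products satisfies $8\leq n\leq25$, and we have not determined it. We also leave open which rationally essential four-manifolds are dominated by products of two surfaces.

\end{document}
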